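\documentclass[twocolumn,prl,amsmath,amssymb]{revtex4}

\begin{document}

\title{Universal Dimer at Arbitrary Collisional Opacity:\\
A Displaced Maximum and a Pinned Minimum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dimer emitted in three-body recombination scatters off atoms before it leaves an ultracold cloud. The maximum in the number of these secondary collisions has been used to locate the atom-dimer Efimov resonance $a_*$. We treat this problem analytically with the full energy dependence of the universal $s$-wave amplitude. For a dimer crossing a given column density, we prove that the mean number of collisions is strictly increasing at $a_*$ for every opacity and every inelasticity, so the maximum never marks the resonance. We bracket its position and bound its height in closed form. We then show that the number of elastic collisions has a minimum near $0.43a_*$, confined to an explicit interval that depends neither on the opacity nor on the shape of the cloud. This gives a marker of the three-body parameter that needs no knowledge of the column density.
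\end{abstract}

\maketitle

Identical bosons with a large positive scattering length $a$ form a dimer of binding energy $E_d=\hbar^2/ma^2$ and a ladder of Efimov trimers~\cite{Efimov70,BH06}. The trimers meet the atom-dimer threshold at values $a_*$ that are spaced by the factor $e^{\pi/s_0}\approx22.7$, where $s_0=1.00624$. These positions are a sensitive test of universality. They can be measured in a prepared mixture of atoms and dimers~\cite{Knoop09,Zenesini14}. They have also been inferred from purely atomic clouds, where three-body recombination supplies the dimers and their secondary collisions eject further atoms~\cite{Zaccanti09,Pollack09,Machtey12}. The second method is reliable only if the observed feature does not move with the density and size of the cloud.

Machtey, Kessler and Khaykovich (MKK) showed that it does move~\cite{MKK}. Using threshold cross sections, they found that the mean number $\overline N$ of secondary collisions peaks at $a_*$ in a thin cloud. In an opaque cloud the resonant denominators of the elastic and inelastic cross sections cancel, and the peak shifts to about $1.8a_*$. Langmack, Smith and Braaten (LSB) pointed out that the dimer is too fast for the threshold formulas~\cite{LSB12,LSB13}. Their Monte Carlo simulations of specific experiments gave a broad loss maximum above $a_*$, at a position that depends on the trap. Searches in K--Rb and Cs found no narrow feature at the resonance~\cite{Hu14,Zenesini14}. These works leave two questions open. Can any opacity put the maximum at $a_*$? Is any feature of the secondary collisions insensitive to the cloud?

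In this Letter we answer both questions with inequalities that hold at all opacities. The answer to the first is no. The answer to the second is the minimum produced by a Ramsauer--Townsend zero of the atom-dimer amplitude. LSB noted the corresponding minima of the elastic cross section~\cite{LSB12}. The new point is that, because the dimer is born with a sharp energy, the resulting feature stays in place however often the dimer scatters.

As in Refs.~\cite{MKK,LSB13}, we use the zero-range theory, take the atoms to be at rest and neglect dimer-dimer collisions. Let $x=ka$, where $k$ is the relative atom-dimer wave number. The dimer is born with kinetic energy $E_0=E_d/3$, so its first collision has $x_0=2/(3\sqrt3)\approx0.385$. Efimov's radial law~\cite{Efimov79} fixes the form of the $s$-wave phase shift~\cite{BH03,BH06,LSB13}:
\begin{equation}
x\cot\delta=c_1(x)+c_2(x)\cot[\theta+\phi(x)+i\eta_*].
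\label{eq:radial}
\end{equation}
Here $\theta=s_0\ln(a/a_*)$, and $\eta_*>0$ describes decay to deep dimers. The published parametrization of the universal functions is
\begin{eqnarray}
c_1&=&-0.22+0.39x^2-0.17x^4,\nonumber\\
c_2&=&0.32+0.82x^2-0.14x^4,\nonumber\\
\phi&=&0.97-0.83x^2+0.23x^4.
\label{eq:fit}
\end{eqnarray}
The constant in $\phi$ is fixed by the definition of $a_*$, namely $c_1(0)+c_2(0)\cot\phi(0)=0$. Equations~(\ref{eq:radial}) and (\ref{eq:fit}) are our $s$-wave input, and all quoted numbers inherit the accuracy of the fit.

We define $M$ and $\chi$ by $c_1=-M\cos(\phi+\chi)$ and $c_2=M\sin(\phi+\chi)$. As $x$ runs from $0$ to $x_0$, $c_1$ rises to $-0.166$, $c_2$ rises to $0.438$ and $\phi$ falls to $0.852$. Hence $\chi$ rises from $0$ to $0.357$. The amplitude $a/(x\cot\delta-ix)$ and the optical theorem give the elastic and inelastic cross sections
\begin{equation}
\sigma_e=4\pi a^2\,S/D,\qquad \sigma_i=4\pi a^2\,B/D,
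\label{eq:sigma}
\end{equation}
where
\begin{eqnarray}
S&=&\sin^2(\theta+\phi)+\sinh^2\eta_*,\quad
B=\frac{c_2\sinh2\eta_*}{2x},\nonumber\\
D&=&M^2[\sin^2(\theta-\chi)+\sinh^2\eta_*]+x^2(S+2B).\quad
\label{eq:SBD}
\end{eqnarray}
We write $\sigma_t=\sigma_e+\sigma_i$ and $\hat\sigma=\sigma_t/4\pi a^2$. A collision is elastic with probability $q=\sigma_e/\sigma_t=S/(S+B)$.

We first adopt the geometry of MKK, in which the dimer crosses a column density $X$, and define the opacity $\tau=4\pi a^2X$. An elastic collision multiplies $x$ by a random factor $r$, with $r^2$ uniform on $[1/9,1]$. An inelastic collision ends the history. After $j$ elastic collisions $x_j=x_0r_1\cdots r_j$, and the distribution of this sequence does not depend on $a$. The $(j+1)$th collision takes place if the first $j$ were elastic and the first $j+1$ flights fit into the column. Therefore
\begin{equation}
\overline N=\sum_{j=0}^\infty\Big\langle
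\Theta\Big(\tau-\sum_{i=0}^{j}\frac{e_i}{\hat\sigma(x_i)}\Big)
\prod_{i=0}^{j-1}q(x_i)\Big\rangle ,
\label{eq:N}
\end{equation}
where $\Theta$ is the step function and the $e_i$ are independent exponential variables of unit mean. The series converges geometrically, since $q$ is bounded away from $1$ for $\eta_*>0$. Every term is nondecreasing in $\tau$ and in the functions $q$ and $\hat\sigma$.

We prove three results ({\bf R}), each valid in every Efimov period:
\begin{description}
\item[R1:] For $\tau\to\infty$ and any $\eta_*$, the maximum of $\overline N$ lies between $1.82a_*$ and $2.04a_*$. Its height grows as $2.76\ln(1/\eta_*)$ for small $\eta_*$.
\item[R2:] For any fixed $\tau$ and any $\eta_*$, $\overline N$ increases strictly on $[0.43a_*,a_*]$, has positive slope at $a_*$, and decreases strictly on $[2.04a_*,4.76a_*]$. The increase and the positive slope also hold at fixed $X$.
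\item[R3:] In any three-dimensional cloud, at any opacity, the elastic collisions have a minimum near $a_T\approx0.43a_*$, within the intervals of Table~\ref{tab:min}.
\end{description}

{\it Opaque (analytical) limit.} For $\tau\to\infty$ the step function in Eq.~(\ref{eq:N}) drops out. The same limit is reached in any cloud whose density is scaled up, because the dimer is then absorbed arbitrarily close to its birthplace.

Now $\theta$ enters only through $q(x)$. This decreases with the distance, modulo $\pi$, between $\theta$ and the point $\pi/2-\phi(x)$. Those points fill the arc $[0.601,0.719]$, of length $L=0.118$. Let $\theta$ lie outside the arc, at distance $d$ from it. If $d\le\pi/2-L$, moving $\theta$ to the nearer end of the arc shortens its distance to every point of the arc. If $d>\pi/2-L$, the same move replaces distances larger than $L$ by distances of at most $L$. In both cases $q(x)$ increases for all $x$. The maximum of $\overline N$ therefore lies on the arc, which is the interval stated in {\bf R1}.

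To find the height we write $q=x/(x+\gamma)$, with $\gamma(x)=c_2\sinh(2\eta_*)/2S$. For constant $\gamma$ we would have $\overline N=F(x_0/\gamma)$, where
\begin{equation}
F(y)=1+\frac{y}{1+y}\,\langle F(ry)\rangle .
\label{eq:F}
\end{equation}
On any finite interval this is a contraction, so it has a unique bounded solution. Monotonicity in $q$ gives, for the true $\gamma(x)$,
\begin{equation}
F(x_0/\gamma_{\max})\le\overline N\le F(x_0/\gamma_{\min}).
\label{eq:sandwich}
\end{equation}
Equation~(\ref{eq:F}) is a slowing-down problem with $1/v$ absorption, of a type familiar from neutron moderation~\cite{Placzek46}. Its solution is $F=1+I_{1/2}$, where
\begin{eqnarray}
I_c(y)&=&\frac1{2i}\int_{{\rm Re}\,p=c}\frac{W(p)\,y^p}{\sin\pi p}\,dp,\label{eq:MB}\\
W(p)&=&\prod_{j=0}^\infty\frac{\Phi(j+1)}{\Phi(j+p)},\nonumber\\
\Phi(p)&=&1-\langle r^p\rangle=\frac{4p-1+3^{-p}}{4p+8}.\nonumber
\end{eqnarray}
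Here $W$ is a Bernstein-gamma function~\cite{Patie18}, with $W(1)=1$ and $W(p+1)=\Phi(p)W(p)$. It equals $\Gamma(p-\frac14)/\Gamma(p+2)$ times a product that tends to a constant as $|{\rm Im}\,p|\to\infty$, so the contour may be shifted. The recurrence gives $y[I_{1/2}(y)-\langle I_{1/2}(ry)\rangle]=-I_{3/2}(y)$, and the pole at $p=1$ gives $I_{1/2}=I_{3/2}+y$. These two relations combine to give Eq.~(\ref{eq:F}).

The only zero of $\Phi$ with ${\rm Re}\,p>-2$ is $p=0$. Indeed, $|\langle r^p\rangle|<1$ for ${\rm Re}\,p\ge0$ and $p\neq0$. For ${\rm Re}\,p=-u$ with $0<u<2$, we have $|4p-1|\ge4u+1>3^u$. Moving the contour to the left therefore picks up double poles at $p=0$ and $p=-1$, and
\begin{equation}
F(y)=\frac{\ln y-C}{\xi}+O\Big(\frac{\ln y}{y}\Big),\qquad
\xi=\frac{4-\ln3}{8}.
\label{eq:log}
\end{equation}
The constant is $C=\sum_{j\ge1}\Phi'(j)/\Phi(j)+\Phi''(0)/2\xi-\xi\approx1.08$. On the arc, $\gamma_{\min}$ and $\gamma_{\max}$ are both proportional to $\eta_*$ for small $\eta_*$. Since $1/\xi=2.76$, Eqs.~(\ref{eq:sandwich}) and (\ref{eq:log}) complete the proof of {\bf R1}.

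{\it Arbitrary opacity: the maximum.} By Eq.~(\ref{eq:N}), it is enough to find intervals of $\theta$ on which $q$ and $\hat\sigma$ change in the same direction at every energy. The sign of $\partial_\theta q$ is that of $\sin2(\theta+\phi)$, and Eq.~(\ref{eq:SBD}) gives
\begin{eqnarray}
\partial_\theta\ln\hat\sigma&=&\sin2(\theta+\phi)\Big[\frac1{S+B}-\frac{x^2}{D}\Big]\nonumber\\
&&-\frac{M^2}{D}\sin2(\theta-\chi).
\label{eq:slope}
\end{eqnarray}
The bracket is positive because $D>x^2(S+B)$, which expresses unitarity.

For $-\phi(x_0)\le\theta\le0$ and every $x\le x_0$, we have $\theta+\phi\in[0,\pi/2]$ and $\theta-\chi\in[-\pi/2,0]$. Then $\partial_\theta q$ and both terms of Eq.~(\ref{eq:slope}) are nonnegative. For $\pi/2-\phi(x_0)\le\theta\le\pi/2$, we have $\theta+\phi\in[\pi/2,\pi]$ and $\theta-\chi\in[0,\pi/2]$, and all three are nonpositive. Every term of Eq.~(\ref{eq:N}) thus rises on the first interval and falls on the second. The term $j=0$, equal to $1-e^{-\tau\hat\sigma(x_0)}$, does so strictly. For $\tau=\infty$ the term $j=1$ takes over this role.

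The logarithmic derivatives of $q$ and $\hat\sigma$ are bounded uniformly in $x$. The derivative of the $j$th term is therefore at most a constant times $(j+1)(\max q)^j$, and the series can be differentiated term by term. At $\theta=0$ all terms have nonnegative slope, and the one just named has positive slope. Finally, at fixed $X$ the opacity grows with $a$, which only adds to the increase. This proves {\bf R2}. The argument survives an average over $X$, so it covers any density profile if the deflection of the dimer is neglected.

At fixed $\tau$, the maximum over $[0.43a_*,4.76a_*]$ thus always lies in $(a_*,2.04a_*]$. We can say more about the fast collisions, which carry most of the energy. At $\eta_*=0$, $D$ is a quadratic form in $\sin(\theta+\phi)$ and $\cos(\theta+\phi)$, with trace $M^2+x^2$ and determinant $c_2^2x^2$. A nonzero $\eta_*$ adds a positive constant. The largest logarithmic slope of $m_0-m_1\cos2\theta$ is $2m_1/\sqrt{m_0^2-m_1^2}$, so
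\begin{equation}
|\partial_\theta\ln D|\le g(x)=\sqrt{\Big(\frac{M^2+x^2}{c_2x}\Big)^2-4}.
\label{eq:g}
\end{equation}
The ratio in parentheses equals $c_2/x+x/c_2+c_1^2/c_2x$. It decreases with $x$, because $x/c_2$ rises only to $0.878$. We find $g(x_0/\sqrt3)=1.88$ and $g(x_0)=0.87$, both below $2/s_0=1.99$.

For $x\ge x_0/\sqrt3$ and $-\phi(x_0)\le\theta\le\pi/2-\phi(0)$, $S$ increases with $\theta$. Hence $q$ increases and $\partial_\theta\ln\sigma_t\ge2/s_0-g>0$. We now restrict Eq.~(\ref{eq:N}) to $x_j\ge x_0/\sqrt3$. At fixed $X$, the number of collisions that the dimer enters with energy above $E_0/3$ then increases strictly from $0.43a_*$ all the way to $1.82a_*$. For these collisions the opaque-limit shift of MKK is a lower bound at every opacity.

{\it Arbitrary geometry: the minimum.} We now allow any density profile and any distribution of birthplaces. After its first collision the dimer may follow any trajectory, or be trapped, as long as $x\le x_0$. We assume that an unscattered dimer leaves along a straight line, which requires $E_d$ to exceed six times the atomic trap depth. We also assume that the column density $X$ along this line scales as $a^\nu$ with $-1\le\nu\le0$. A fixed cloud has $\nu=0$ and a Thomas--Fermi condensate has $\nu=-2/5$. Higher partial waves can be included. They are elastic and independent of $a_*$ and $\eta_*$~\cite{LSB13}, so they add a term $4\pi a^2h(x)$ to $\sigma_e$.

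For the first collision, $R=\sigma_e/\sigma_i=(S+hD)/B$ is a constant plus a sinusoid in $\theta$:
\begin{equation}
R=R_T\Big(1+\frac{\sin^2\Delta}{w^2}\Big),\qquad \Delta=s_0\ln\frac a{a_T}.
\label{eq:R}
\end{equation}
This defines $R_T$, $w$ and $a_T$. The position $a_T$ does not depend on $\eta_*$, which enters $S$ and $D$ additively. For $h=0$,
\begin{equation}
a_T=a_*e^{-\phi(x_0)/s_0}=0.429a_*,\qquad w=\sinh\eta_*.
\label{eq:aT}
\end{equation}
We absorb the scaling of $X$ into the cross sections by setting $\tilde\sigma=(a/a_T)^\nu\sigma$. Equation~(\ref{eq:g}) then gives, at $x=x_0$,
\begin{equation}
0<\partial_\theta\ln\tilde\sigma_i\le\Lambda=2/s_0+g(x_0)\approx2.86 .
\label{eq:Lambda}
\end{equation}

The probability that the dimer scatters elastically at least once is
\begin{equation}
N_1=q\,\big\langle1-\exp(-\tilde\sigma_eX_T/q)\big\rangle .
\label{eq:N1}
\end{equation}
Here $X_T$ is the column density at $a_T$, and the average runs over birthplaces and directions. Whatever the distribution of $X_T$, $N_1$ increases with both $q=R/(1+R)$ and $\tilde\sigma_e=R\tilde\sigma_i$.

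For $0\le\Delta\le\pi/2$ both quantities increase, so $N_1$ rises through $a_*$ in any geometry. For $-\pi/2<\Delta<0$, $q$ decreases with $a$. By Eq.~(\ref{eq:Lambda}), so does $\tilde\sigma_e$ whenever $\sin2|\Delta|>\Lambda(w^2+\sin^2\Delta)$. This holds for $t_-<\tan|\Delta|<t_+$, where
\begin{equation}
t_\pm=\frac{1\pm\sqrt{1-\Lambda^2w^2(1+w^2)}}{\Lambda(1+w^2)}.
\label{eq:t}
\end{equation}
The roots are real in all cases of Table~\ref{tab:min}. The minimum of $N_1$ on $[-\arctan t_+,\pi/2]$ therefore satisfies
\begin{equation}
-\arctan t_-\le\Delta\le0,\qquad t_-\simeq\Lambda w^2/2 .
\label{eq:pin1}
\end{equation}
The cloud can move it only at second order in the width $w$.

Next we consider the mean number $\overline N_e$ of all elastic collisions. Let $\rho$ be an upper bound on $\sigma_e/\sigma_i$ at $a=a_T$ for all $x\le x_0$. At $a_T$ each collision is elastic with probability at most $\rho/(1+\rho)$. The first elastic collision is thus followed on average by at most $\rho$ others, so $\overline N_e(a_T)\le(1+\rho)N_1(a_T)$. At any $a$ we have $\overline N_e\ge N_1$. Moreover, Eq.~(\ref{eq:N1}) is homogeneous of degree one in the pair $(q,\tilde\sigma_e)$. Combining these facts with the monotonicity of $N_1$ gives
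\begin{equation}
\frac{\overline N_e(a)}{\overline N_e(a_T)}\ge\frac1{1+\rho}
\min\Big\{\frac{q(a)}{q(a_T)},\frac{\tilde\sigma_e(a)}{\tilde\sigma_e(a_T)}\Big\}.
\label{eq:master}
\end{equation}
The right-hand side contains neither the opacity nor the shape of the cloud.

At a minimum of $\overline N_e$ over an interval containing $a_T$, one of the two ratios must be at most $1+\rho$. For $\Delta>0$ the first ratio is the smaller one. Using Eqs.~(\ref{eq:R}) and (\ref{eq:Lambda}), with $R_T\le\rho<1$, we find that the minimum obeys at least one of the conditions
\begin{eqnarray}
&&\sin^2\Delta\le w^2\rho/(1-\rho),\label{eq:pin2}\\
&&\Delta<0\ \ \text{and}\ \ 1+\sin^2\Delta/w^2\le(1+\rho)e^{\Lambda|\Delta|}.\quad\label{eq:pin3}
\end{eqnarray}
Once the inequality in Eq.~(\ref{eq:pin3}) fails at a point with $\tan|\Delta|>t_-$, it continues to fail up to $\tan|\Delta|=t_+$.

It remains to bound $\rho$. For $h=0$, Eq.~(\ref{eq:fit}) gives $0\le\phi(x)-\phi(x_0)\le0.83(x_0^2-x^2)$. The function $x(x_0^2-x^2)^2$ is largest at $x=x_0/\sqrt5$. Together with $c_2\ge0.32$ and $x/c_2\le0.88$, this shows that we may take
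\begin{equation}
\rho=\frac{0.0105}{\sinh2\eta_*}+0.88\tanh\eta_* .
\label{eq:rho}
\end{equation}
Equations~(\ref{eq:pin1}) and (\ref{eq:pin2})--(\ref{eq:rho}) give the $s$-wave entries of Table~\ref{tab:min}, which proves {\bf R3}.

The same intervals apply to $Q/E_0$, where $Q$ is the mean energy that the dimer gives to the atoms. An $s$-wave collision transfers on average $4/9$ of the current energy. Hence $N_1\le9Q/4E_0\le\overline N_e$, and Eq.~(\ref{eq:master}) holds for $Q/E_0$ as well. In a cloud that retains the struck atoms, $Q$ is part of the recombination heating, so the minimum can be sought by thermometry.

To estimate the higher partial waves we use the Born term for atom exchange~\cite{BH06},
\[
f=\frac{16a/3}{1+x^2(5/4+\cos\vartheta)},
\]
where $\vartheta$ is the scattering angle. Removing its $s$-wave part gives $h(x_0)=144/7-324\ln^2(9/7)=0.108$. This value is an estimate and not a bound. It moves $a_T$ only to $0.432a_*$, but it widens the minimum and makes it shallower. The position of the minimum of $N_1$ remains well confined (Table~\ref{tab:min}). The interval for $\overline N_e$ suffers more, and at $\eta_*=0.04$ it widens roughly tenfold.

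\begin{table}
\caption{\label{tab:min} Intervals of $a/a_T$ that contain the minimum over $0.64\le a/a_T\le4.76$, for every opacity and cloud shape. End points are rounded outward. The Born column uses $h(x_0)=0.108$, for which $w^2=0.024$, $0.035$ and $0.070$. The other columns use $h=0$. The last column is the lower bound on $\overline N_e(a_*)/\overline N_e(a_T)$ from Eq.~(\ref{eq:master}).}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\eta_*$&$\rho$&$N_1$&$N_1$ (Born)&$\overline N_e$, $Q/E_0$&Contrast\\
\hline
0.04&0.167&0.997--1&0.96--1&0.98--1.02&23\\
0.10&0.140&0.985--1&0.94--1&0.94--1.05&9\\
0.20&0.200&0.938--1&0.88--1&0.78--1.11&4\\
\end{tabular}
\end{ruledtabular}
\end{table}

We now turn to the two species analyzed by MKK. The recombination minimum lies at $a_+=4.47a_*$~\cite{LSB13}, so $a_T\approx2.18a_+$ modulo the Efimov period.

\emph{$^7$Li:} MKK identified the feature at $196a_0$~\cite{Machtey12} with $a_*$ because that cloud is thin, with $\tau\approx0.013$. By {\bf R2}, a maximum of $\overline N$ cannot be identified with $a_*$ even in this case. The thin-cloud peak of Ref.~\cite{MKK} comes from the threshold formula for $\sigma_e$. At $a_*$ and $\eta_*=0.1$, that formula exceeds the unitarity limit of the first collision by a factor of about $70$. With $a_+=1260a_0$ and $\eta_*\approx0.19$~\cite{LSB13}, the minima fall near $120a_0$ and $2700a_0$. The first is too close to the van der Waals length for the zero-range value to be accurate. The second requires a trap shallower than about $0.5\,\mu$K.

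\emph{$^{39}$K:} This species is more favorable. The recombination minima at $224a_0$ and $5650a_0$~\cite{Zaccanti09} predict $a_T\approx490a_0$ and $540a_0$, respectively, which is about eight van der Waals lengths. There $E_d/k_B$ is $15$--$19\,\mu$K, well above six times the trap depths of $0.6$--$1\,\mu$K~\cite{LSB13}. The fitted inelasticity, $\eta_*=0.043$~\cite{LSB13}, is close to that of the first row of Table~\ref{tab:min}. A measurement of $a_T$ would test universality below the breakup threshold without the opacity correction that MKK had to apply to the maximum.

Finally, we note the limits of these results. They concern the collisions of the dimer and the energy that it transfers. We have not treated the cascade of the struck atoms, which is needed to predict the total atom loss, and we do not explain the narrow loss features of Refs.~\cite{Zaccanti09,Pollack09,Machtey12}. The proofs of {\bf R1} and {\bf R2} use $s$-wave scattering on stationary atoms, and {\bf R2} also uses the geometry of MKK. Equations~(\ref{eq:pin1}) and (\ref{eq:master}) hold in any geometry and with all partial waves. Finite-range corrections will change the ratio $a_T/a_*$, and calculating them is the next step toward a comparison with experiment.

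\end{document}
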